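\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\title{Error Scaling Laws for Estimation from Relative Measurements:
A Proof from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider vectors attached to the nodes of a graph that must be
estimated from noisy differences along its edges. Barooah and Hespanha
showed that the error covariance of the best linear unbiased estimator
is linear, logarithmic, or constant in the distance to a reference
node, in dimensions one, two, and three respectively. These rates are
upper bounds for dense graphs and lower bounds for sparse graphs.

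We give a short, self-contained proof of their theorem. All six bounds
come from one inequality, which is proved by expanding a square.
Applied to averages of short paths it gives the upper bounds, and
applied to truncated distance functions it gives the lower bounds. The
only geometric estimate in each case is a count of separated points in
a ball. No electrical network theory, graph embedding, or lattice
resistance estimate is used.
\end{abstract}

\section{Introduction}\label{sec:intro}

In sensor localization and clock synchronization, a node can often
compare its position or clock offset with that of a neighbor, but
cannot observe it directly. The data then have the form
\begin{equation}\label{eq:meas}
  \zeta_{p,q}=x_p-x_q+\epsilon_{p,q},
\end{equation}
with unknown vectors $x_p,x_q$ and noise $\epsilon_{p,q}$. The measured
pairs $(p,q)$ are the edges of a \emph{measurement graph}. Once a node
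$o$ is fixed as the \emph{reference}, every other variable has a best
linear unbiased estimator (BLUE). One would like to know how quickly
its accuracy deteriorates away from $o$.

Barooah and Hespanha~\cite{BH09} answered this question for graphs that
are \emph{dense} or \emph{sparse} in $\R^d$. Their proof identifies the
error covariance with a matrix-valued effective resistance~\cite{BH08}.
It then compares the graph with a lattice, in the manner of Doyle and
Snell~\cite{DS}, and appeals to known resistance asymptotics for
lattices. Comparison with grids has also been used to analyze consensus
on geometric graphs~\cite{LGZ}, and flows routed along a grid to bound
commute times~\cite{LRH}.

The shortest route to the theorem that we know in the literature goes
through the textbook of Lyons and Peres~\cite[Ch.~2]{LP}. There,
lattice resistances are bounded below by the cutset inequality of
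Nash-Williams~\cite{NW}, and above by averaging paths that follow two
straight segments to a random meeting point. Such bounds are carried to
other graphs by rough embeddings, following Kanai~\cite{Kanai}. This
route needs two separate lattice estimates, a transfer theorem, and a
reduction from covariances to resistances.

The contribution of this paper is to show that one calculation, made on
the measurement graph itself, suffices. For each bound we exhibit
functions $g_1,\dots,g_n$ on the edges such that $g_j$ has bounded total
mass and height $O(j^{-d})$. These two facts alone bound the squared
norm of $g_1+\dots+g_n$ by a multiple of $\sum_{j\le n}j^{1-d}$, however
the functions overlap. This sum is the linear, logarithmic, or constant
rate in the theorem.

Several ingredients are borrowed. The two segments with a variable
meeting point come from~\cite{LP}, which is the closest earlier
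argument. Controlling a flow through the point probabilities of a
random path is the theme of Benjamini, Pemantle, and Peres~\cite{BPP}.
Radial test functions are the classical way to turn volume growth into
a capacity bound; see~\cite{Grig}. The use of flows as estimators and of
potentials as hard instances is the statistical form of the Thomson and
Dirichlet principles, and appears for example in~\cite{CXY}. What we
add is the pair of decompositions that brings both halves of the
theorem under the same elementary inequality.

\emph{Organization:} Section~\ref{sec:main} sets up the problem and
states the theorem. Section~\ref{sec:ineq} gives the inequality, and
Section~\ref{sec:proof} deduces the theorem from it.
Section~\ref{sec:compare} compares the argument with earlier ones, and
Section~\ref{sec:summary} concludes.

\section{Problem Statement and Main Result}\label{sec:main}

The model and definitions are those of~\cite{BH09}. Let $\G=(\V,\E)$ be
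a finite or countable directed graph. Each node $v$ carries an unknown
$x_v\in\R^k$, with $x_o=0$, and each edge $e=(p,q)$ carries a
measurement~\eqref{eq:meas}. The noise $\epsilon_e$ has mean zero and
covariance $P_e$, and the noises on different edges are uncorrelated.
Paths may cross edges in either direction, and $d_\G(p,q)$ is the length
of a shortest path from $p$ to $q$. For symmetric matrices, $A\le B$
means that $B-A$ is positive semidefinite.

\begin{assumption}[measurement network]\label{as:net}
Any two nodes are joined by a path, every node meets at most
$\Delta<\infty$ edges, and there are positive definite matrices
$P_{\min},P_{\max}$ with $P_{\min}\le P_e\le P_{\max}$ for all $e$.
\end{assumption}

A \emph{linear estimator} of $x_u$ is a sum
$\hat x_u=\sum_e A_e\zeta_e$ in which only finitely many of the matrices
$A_e\in\R^{k\times k}$ are nonzero. It is \emph{unbiased} if its mean is
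$x_u$ for every choice of node variables with $x_o=0$. Since the noises
are uncorrelated,
\begin{equation}\label{eq:cov}
  \operatorname{Cov}(\hat x_u)=\sum_e A_eP_eA_e^T .
\end{equation}

On a finite connected graph, the BLUE is the linear unbiased estimator
whose covariance is least in the order $\le$. In general, the \emph{BLUE
error covariance} $\Sigma_{u,o}$ is the infimum of these least
covariances over the finite connected subgraphs that contain $u$ and
$o$. (It is their decreasing limit along the graph balls about $o$,
since every finite subgraph lies in such a ball.) Thus an upper bound on
the covariance of \emph{one} linear unbiased estimator is an upper bound
on $\Sigma_{u,o}$. Likewise, a lower bound valid for \emph{all} of them
is a lower bound on $\Sigma_{u,o}$. We use nothing else about the BLUE.

\subsection{Graph Denseness and Sparseness}

A \emph{drawing} is a map $f:\V\to\R^d$. We write
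$d_f(p,q)=\|f(p)-f(q)\|$, where $\|\cdot\|$ is the Euclidean norm. Let
$\gamma$ be the supremum of the diameters of open balls that miss
$f(\V)$, and put
\begin{gather*}
  s=\inf_{p\ne q}d_f(p,q),\qquad r=\sup_{(p,q)\in\E}d_f(p,q),\\
  \rho=\lim_{m\to\infty}\,
  \inf\Big\{\frac{d_f(p,q)}{d_\G(p,q)}:\ d_\G(p,q)\ge m\Big\}.
\end{gather*}
The drawing is \emph{dense} if $\gamma<\infty$ and $\rho>0$. It is
\emph{civilized} if $s>0$ and $r<\infty$. The graph is \emph{dense in
$\R^d$} if it has a dense drawing there, and \emph{sparse in $\R^d$} if
it has a civilized one.

\subsection{Error Scaling Laws}

All the rates are described by the increasing sequence
\[
  S_d(n)=\sum_{j=1}^n j^{1-d},
\]
which satisfies
\begin{equation}\label{eq:S}
\begin{gathered}
  S_1(n)=n,\qquad \log n\le S_2(n)\le 1+\log n,\\
  1\le S_d(n)\le 2\quad\text{for } d\ge3 .
\end{gathered}
\end{equation}
We write $\Sigma_{u,o}=O(t(u))$ if $\Sigma_{u,o}\le t(u)M$ for a fixed
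positive definite $M$ whenever $d_f(u,o)$ is large enough. The notation
$\Omega(t(u))$ stands for the reverse inequality.

\begin{theorem}[Error Scaling Laws]\label{thm:main}
Let Assumption~\ref{as:net} hold, and let $f$ be a drawing of $\G$ in
$\R^d$, where $d\ge1$.
\begin{enumerate}
\item If $f$ is dense, there is a constant $C<\infty$ such that
\begin{equation}\label{eq:upper}
  \Sigma_{u,o}\le C\,S_d(n)\,P_{\max}
\end{equation}
for all $u\ne o$ and all positive integers $n\ge d_f(u,o)$.
\item If $f$ is civilized, there is a constant $c>0$ such that
\begin{equation}\label{eq:lower}
  \Sigma_{u,o}\ge c\,S_d\big(d_\G(u,o)\big)\,P_{\min}
\end{equation}
for all $u\ne o$.
\end{enumerate}
The constants depend only on $\G$ and $f$. In particular, all the
entries of Table~\ref{tab:laws} hold.
\end{theorem}

\begin{table}[t]
\caption{Growth of $\Sigma_{u,o}$. In each column, $f$ is any drawing
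that shows the graph to be of the stated type.}\label{tab:laws}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
Space & Sparse graph & Dense graph\\\hline
$\R$   & $\Omega\big(d_f(u,o)\big)$      & $O\big(d_f(u,o)\big)$\\
$\R^2$ & $\Omega\big(\log d_f(u,o)\big)$ & $O\big(\log d_f(u,o)\big)$\\
$\R^3$ & $\Omega(1)$                     & $O(1)$
\end{tabular}
\end{table}

Table~\ref{tab:laws} is the statement of~\cite[Theorem~1]{BH09}. The
bounds \eqref{eq:upper} and~\eqref{eq:lower} are a nonasymptotic form of
it, valid in every dimension and uniform in the reference node.

\section{A Summation Inequality}\label{sec:ineq}

For $g:\E\to\R$, let $\|g\|_1$, $\|g\|_2$, and $\|g\|_\infty$ be the
usual norms of the sequence $(g(e))_{e\in\E}$.

\begin{lemma}\label{lem:sum}
If $g_1,\dots,g_n:\E\to\R$ satisfy $\|g_j\|_1\le a$ and
$\|g_j\|_\infty\le b\,j^{-d}$ for every $j$, then
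\[
  \|g_1+\dots+g_n\|_2^2\le 2ab\,S_d(n).
\]
\end{lemma}

\begin{IEEEproof}
Expanding the square bounds the left side by
\[
  2\sum_{j=1}^n\sum_{i=1}^{j}\|g_i\|_1\|g_j\|_\infty
  \le 2\sum_{j=1}^n j\cdot ab\,j^{-d},
\]
which is the right side.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{IEEEproof}
[Proof of the upper bounds]
We walk in $n$ steps from each of $u$ and $o$ to a common point, add the
measurements along the way, and average over the common point.

Let $\ell=\gamma+1$. For each $y\in\R^d$, choose a node $\pi(y)$ drawn
within distance $\ell$ of $y$. Since $\rho>0$, there are $m$ and
$\delta>0$ such that $d_f\ge\delta\,d_\G$ whenever $d_\G\ge m$. So
$d_\G\le\max\{m,d_f/\delta\}$, and there is an integer $h$ such that
\begin{equation}\label{eq:h}
  d_f(p,q)\le 2\ell+1+\sqrt d\quad\Longrightarrow\quad d_\G(p,q)\le h .
\end{equation}

Let $W=f(o)+\{1,\dots,n\}^d$ and fix $v\in\{u,o\}$. For $w\in W$ and
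$0\le j\le n$, put
\[
  y_j=f(v)+\tfrac jn\big(w-f(v)\big).
\]
Let $p_0=v$, and let $p_j=\pi(y_j)$ for $j\ge1$. Because
$d_f(u,o)\le n$, we have $\|y_j-y_{j-1}\|\le1+\sqrt d$. By~\eqref{eq:h},
a shortest path from $p_{j-1}$ to $p_j$ has at most $h$ edges. Choose
one. Let $\chi_{j,w}(e)$ be $1$ if it crosses $e$ forward, $-1$ if it
crosses $e$ backward, and $0$ otherwise. Define
\[
  g_j=n^{-d}\sum_{w\in W}\chi_{j,w},\qquad 1\le j\le n .
\]

Clearly $\|g_j\|_1\le h$. To bound $\|g_j\|_\infty$, fix an edge $e$. If
$\chi_{j,w}(e)\ne0$, then $p_j$ is one of the at most $(\Delta+1)^h$
nodes within $h$ steps of the tail of $e$. Hence $y_j$ lies in one of at
most $(\Delta+1)^h$ balls of radius $\ell$ that depend only on $e$. As
$w$ runs through $W$, the point $y_j$ runs without repetition through a
cubic grid of spacing $j/n$. Each ball holds at most
$(1+2\ell n/j)^d\le(3\ell n/j)^d$ points of this grid. Therefore
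\[
  \|g_j\|_\infty\le b\,j^{-d},\qquad b=(\Delta+1)^h(3\ell)^d .
\]
By Lemma~\ref{lem:sum}, the finitely supported function
$\theta_v=g_1+\dots+g_n$ satisfies $\|\theta_v\|_2^2\le2hb\,S_d(n)$.

The mean of $\sum_e\chi_{j,w}(e)\zeta_e$ telescopes to
$x_{p_{j-1}}-x_{p_j}$. Since $p_n=\pi(w)$, the mean of
$\sum_e\theta_v(e)\zeta_e$ is
\[
  x_v-n^{-d}\sum_{w\in W}x_{\pi(w)} .
\]
The last term is the same for $v=u$ and $v=o$. Hence
$\sum_e(\theta_u(e)-\theta_o(e))\zeta_e$ is an unbiased estimator of
$x_u$, and \eqref{eq:cov} gives
\[
  \Sigma_{u,o}\le\|\theta_u-\theta_o\|_2^2\,P_{\max}
  \le 8hb\,S_d(n)\,P_{\max}.
\]
This is~\eqref{eq:upper}. Taking $n=\lceil d_f(u,o)\rceil$ and
using~\eqref{eq:S} gives the dense column of Table~\ref{tab:laws}.
\end{IEEEproof}

\medskip

\begin{IEEEproof}
[Proof of the lower bounds]
We test an arbitrary unbiased estimator on node variables that vary
slowly with the distance from $o$.

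Let $n=d_\G(u,o)$. For $1\le j\le n$, $v\in\V$, and $(p,q)\in\E$, define
\begin{align*}
  \phi_j(v)&=j^{-d}\min\{d_\G(v,o),\,j\},\\
  g_j(p,q)&=\phi_j(p)-\phi_j(q).
\end{align*}

Clearly $\|g_j\|_\infty\le j^{-d}$. To bound $\|g_j\|_1$, note that
$g_j(e)=0$ unless $e$ meets a node $v$ with $d_\G(v,o)\le j-1$. The open
balls of radius $s/2$ about the drawings of these nodes are disjoint.
As $s\le r$, they all lie in the ball of radius $jr$ about $f(o)$. By
volume there are at most $(2jr/s)^d$ of them. Therefore
\[
  \|g_j\|_1\le a,\qquad a=\Delta\,(2r/s)^d .
\]
By Lemma~\ref{lem:sum}, the function $g=g_1+\dots+g_n$ satisfies
$\|g\|_2^2\le2a\,S_d(n)$.

The function $\phi=\phi_1+\dots+\phi_n$ has $\phi(o)=0$ and
$\phi(u)=S_d(n)$. Let $\hat x_u=\sum_eA_e\zeta_e$ be unbiased. Taking
its mean when $x_v=\phi(v)z$ for all $v$, with $z\in\R^k$ arbitrary,
shows that
\[
  \sum_e g(e)A_e=S_d(n)\,I .
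\]
Now give $\R^k$ the norm $|z|=(z^TP_{\min}z)^{1/2}$. By the
Cauchy--Schwarz inequality and~\eqref{eq:cov},
\begin{align*}
  S_d(n)^2|z|^2
  &=\Big|\sum_e g(e)A_e^Tz\Big|^2
   \le\|g\|_2^2\sum_e|A_e^Tz|^2\\
  &\le 2a\,S_d(n)\;z^T\operatorname{Cov}(\hat x_u)\,z .
\end{align*}
So $\operatorname{Cov}(\hat x_u)\ge S_d(n)P_{\min}/(2a)$ for every
linear unbiased estimator, which is~\eqref{eq:lower}. Since
$n\ge d_f(u,o)/r$, the sparse column of Table~\ref{tab:laws} follows
from~\eqref{eq:S}.
\end{IEEEproof}

\section{Comparison with Earlier Proofs}\label{sec:compare}

The proof in~\cite{BH09} uses two embedding theorems, the matrix
electrical analogy, Rayleigh monotonicity, and a triangle inequality for
resistances. It also needs the resistance asymptotics of three
lattices, and a comparison between a graph and its $h$-fuzz, in which
nodes at most $h$ steps apart are joined. None of these results is used
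above. Relative to the shorter route through~\cite{LP}, there are three
savings.

\emph{1) There is no transfer step.} The usual random path calculation
bounds the probability of using an edge in terms of its distance from
the source, and then counts the edges in each shell. That suits a
lattice. In a dense drawing, however, edges may be arbitrarily long, so
an edge need not belong to any one shell and a path need not stay near
its guiding segment. The transfer theorem is what deals with this. We
group contributions by the step number $j$ instead, and
Lemma~\ref{lem:sum} never asks where $g_j$ is supported.

\emph{2) One estimate replaces two.} The cutset inequality and the
random path calculation are both replaced by Lemma~\ref{lem:sum}. No
shells are counted, and there is no need to estimate the chance that a
segment passes near a given edge. Each half only counts points in a
ball.

\emph{3) There is no reduction to resistances.} The covariance matrices
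enter only through~\eqref{eq:cov}, in the last lines of each half. The
estimator we construct is a finite sum, so infinite graphs need no
separate treatment.

\begin{remark}[role of the hypotheses]
The proof of~\eqref{eq:lower} uses the drawing only to show that
$O(j^d)$ nodes lie within $j$ steps of $o$. So \eqref{eq:lower} holds
under Assumption~\ref{as:net} and this growth condition alone, even for
nonintegral $d$.

In~\eqref{eq:upper}, the degree bound cannot be dropped. Take the node
set $\mathbb{Z}^3$, join consecutive points of the first axis, and join
every other point to its projection on that axis. The identity drawing
is dense in $\R^3$, because $d_\G\le d_f+2$. But the graph is a tree, so
the only linear unbiased estimator is the sum along the path to $o$. Its
covariance grows linearly along the axis.
\end{remark}

\section{Summary and Future Work}\label{sec:summary}

We proved the scaling laws of Barooah and Hespanha directly from the
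definition of the BLUE. The upper and lower rates agree because an
averaged path and the gradient of a radial function split into pieces
of the same kind, with bounded mass and height $O(j^{-d})$.

We made no attempt to optimize the constants. In particular, the factor
$(\Delta+1)^h$ is only a crude bound on the size of a graph ball. It
would be interesting to know whether an averaged form of
Lemma~\ref{lem:sum} gives an equally short treatment of randomly
deployed networks, whose holes and degrees are not uniformly bounded.

\end{document}
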